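# Predicative oracle consistency and ATR₀: a short proof through separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordón-Franco, Fernández-Duque, Joosten and Lara-Martín proved that $\mathrm{ATR}_0$ is equivalent to consistency, and to $\Pi^1_2$ reflection, for the $\omega$-rule iterated along arbitrary well-orders with arbitrary oracles. Their proof of the hard direction simulates transfinite recursion inside $\omega$-logic. We replace this simulation by two short lemmas about one fixed formula, which says that a relation is well-founded below a point. The lemmas yield $\Sigma^1_1$ separation, and transfinite recursion follows in a few lines. The proof is self-contained and gives the full theorem, under a weaker hypothesis on the reflected theory.

## 1. The theorem

### Definitions

We use the definitions of [1]. Let $\mathcal L_2$ be the language of second-order arithmetic with exponentiation. The theory $\mathrm{ECA}_0$ consists of Robinson's arithmetic $\mathrm Q$ for this language, induction for sets, and $\Delta^0_0$ comprehension. The theory $\mathrm{ACA}_0$ adds arithmetical comprehension. Parameters are allowed throughout.

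Put $\langle x,y\rangle=(x+y)^2+x$ and $Y_i=\{n:\langle i,n\rangle\in Y\}$. A *well-order* is a linear order in which every nonempty subset has a least element. In $\mathrm{ACA}_0$ we may therefore take least counterexamples to arithmetical statements along a well-order.

The theory $\mathrm{ATR}_0$ adds to $\mathrm{ACA}_0$ the following axiom for each arithmetical $\theta$: for every well-order $\Lambda$ there is a set $Y$ such that, for all $\xi\in\Lambda$,
$$
\forall n\,\bigl(n\in Y_\xi\leftrightarrow\theta(n,Y_{<\xi})\bigr),
\qquad\text{where } Y_{<\xi}=\{\langle\eta,m\rangle\in Y:\eta<_\Lambda\xi\}.
\tag{1}
$$

Let $T$ be a c.e. $\mathcal L_2$-theory, presented by an elementary set of axioms, and let $\mathfrak O$ be a new unary predicate. For a set $X$, the theory $T|X$ extends $T$ by the axioms
$$
\mathfrak O(\bar n)\ \ (n\in X),\qquad
\neg\mathfrak O(\bar n)\ \ (n\notin X),\qquad
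\exists Z\,\forall x\,(x\in Z\leftrightarrow\mathfrak O(x)).
$$
We write $\vdash_X$ for formalized finitary provability in $T|X$, and $\bot$ for $0=1$. Formulas are identified with their codes.

An *iterated provability class* (IPC) *for $X$ along $\Lambda$* is a set $P$ such that, for all $\lambda\in\Lambda$ and all formulas $\varphi$,
$$
\varphi\in P_\lambda\iff
{\vdash_X\varphi}\ \text{ or }\
\exists\xi<_\Lambda\lambda\ \exists\psi\,
\Bigl(\forall n\ \psi(\bar n)\in P_\xi\ \text{ and }\ {\vdash_X\forall x\,\psi(x)\to\varphi}\Bigr).
\tag{2}
$$
The formula $[\lambda|X]^\Lambda_T\,\varphi$ says that $\varphi\in P_\lambda$ for every such $P$. We consider three principles.

* **Predicative oracle consistency**, $\mathrm{Cons}(T)$, says that $\neg[\lambda|X]^\Lambda_T\bot$ for all well-orders $\Lambda$, all $\lambda\in\Lambda$ and all $X$. Explicitly: for all such $\Lambda,\lambda,X$ *there is an IPC $P$ for $X$ along $\Lambda$ with $\bot\notin P_\lambda$.*

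* **Predicative oracle reflection**, $\mathrm{RFN}(T)$, is the scheme saying, for each $\Pi^1_2$ formula $\varphi(X,x)$, that
$$[\lambda|X]^\Lambda_T\,\varphi(\mathfrak O,\bar n)\to\varphi(X,n)$$
for all well-orders $\Lambda$, all $\lambda\in\Lambda$ and all $X,n$. Here $\mathfrak O(t)$ replaces $t\in X$. Several set parameters are coded as the columns of one.

* $\mathrm{Mod}(T)$ says that every set belongs to a *full $\omega$-model* of $T$. This is a coded sequence of sets, together with a Tarskian satisfaction class for all formulas, in which the axioms of $T$ hold.

In [1] the first two are written $\texttt{Pred-O-Cons}(T)$ and $\texttt{Pred-O-RFN}_T[\mathbf\Pi^1_2]$.

**Theorem.** *Suppose that $T$ proves $\mathrm Q$ and the sentence*
$$
\forall X\,\forall i\,\exists Z\,\forall x\,(x\in Z\leftrightarrow\langle i,x\rangle\in X).
\tag{Col}
$$
*Then:*

**(A)** $\mathrm{ECA}_0+\mathrm{Cons}(T)\vdash\mathrm{ATR}_0$.

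**(B)** $\mathrm{ATR}_0+\mathrm{Mod}(T)\vdash\mathrm{RFN}(T)$.

*Consequently, if $\mathrm{ECA}_0\subseteq U\subseteq\mathrm{ATR}_0$ and $\mathrm{ATR}_0\vdash\mathrm{Mod}(T)$, then*
$$
\mathrm{ATR}_0\ \equiv\ U+\mathrm{Cons}(T)\ \equiv\ U+\mathrm{RFN}(T).
\tag{3}
$$

Equation (3) follows from (A) and (B) because $\mathrm{Cons}(T)$ is reflection for $\bot$. Since (Col) is an instance of $\Delta^0_0$ comprehension, every $T\supseteq\mathrm{ECA}_0$ proves $\mathrm Q$ and (Col). For such $T$, (3) is the main theorem of [1], Theorem 7.11.

### Previous work and what is new

The only earlier proof I know is that of [1]. Fernández-Duque [2] quotes the theorem and extends it to higher reflection classes. He also characterizes $\Pi^1_1\text{-}\mathrm{CA}_0$ by a fixed-point version of $\omega$-logic. The characterizations of $\mathrm{ATR}_0$ in [4, 5] concern $\omega$-model reflection, a different principle.

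The hard direction is (A). Its proof in [1] uses:

1. completeness of oracle provability for all arithmetical and all $\Sigma^1_1$ formulas (4.8 and 4.9);
2. closure of each level under modus ponens (4.6, imported from [3]), and the equivalence of consistency with $\Pi^1_1$ reflection (5.2);
3. a completeness lemma for statements about recursion hierarchies (6.11), proved by nested induction on ordinals and formulas, with bounds $m\cdot\lambda+\ell$ in well-orders equipped with addition;
4. an auxiliary recursion predicate defined by provability, and its comparison with the real one (6.12–6.14).

**The contribution of this paper is a proof of (A) that uses none of these.** We show that an IPC never certifies an ill-founded point as well-founded, and that it certifies every point whose rank fits into its well-order. This is enough to separate disjoint $\Sigma^1_1$ predicates. The reflected theory never reasons about $\Lambda$, hierarchies, or the formula $\theta$ being iterated. No ordinal addition is needed, and $\mathrm Q+\text{(Col)}$ replaces $\mathrm{ECA}_0$ as the assumption on $T$.

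Several ingredients are known. Reading a set off an IPC, and putting a witness into the oracle, are ideas from [1], as is the argument for the easy direction (B). Proving well-foundedness by $\omega$-rules along a rank function is classical proof theory. The product tree below is the one familiar from Luzin's separation theorem. The step from separation to recursion is the easy half of [6, Theorem V.5.1]. We prove each of these in the form needed.

## 2. Preliminaries

**Facts about $T$.** Syntax is arithmetized in the usual elementary way. Besides pure logic, (A) uses two facts about $T|X$, both verifiable in $\mathrm{ECA}_0$.

* $T|X$ correctly decides the sentences $\mathfrak O(\langle\bar m,\bar n\rangle)$ and $\mathfrak O(\langle\bar k,\langle\bar m,\bar n\rangle\rangle)$, because $\mathrm Q$ evaluates the pairing term on numerals.
* $T|X$ proves that $\{x:\mathfrak O(\langle i,x\rangle)\}$ is a set for every $i$, by (Col) and the last oracle axiom.

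**Facts about IPCs** (in $\mathrm{ACA}_0$). Let $P$ be an IPC for $X$ along a well-order $\Lambda$. Call a set $K$ *$X$-closed* if the implication $\Leftarrow$ of (2) holds with $K$ in place of $P$.

* *Weakening. If $\varphi\in P_\xi$, $\xi\le_\Lambda\lambda$ and $\vdash_X\varphi\to\varphi'$, then $\varphi'\in P_\lambda$.* If $\varphi$ is a theorem of $T|X$, so is $\varphi'$. Otherwise the witnesses for $\varphi$ in (2) also serve for $\varphi'$.

* *Minimality. If $K$ is $X$-closed, then $P_\lambda\subseteq K_\lambda$ for all $\lambda\in\Lambda$.* At a least counterexample $\lambda$, whatever puts a formula into $P_\lambda$ in (2) also puts it into $K_\lambda$.

**Facts about trees** (in $\mathrm{ACA}_0$). A *tree* is a set of finite sequences that contains the empty sequence $\varepsilon$ and is closed under initial segments. A *path* is an infinite branch. We recall two textbook facts [6, §V.1] with their proofs.

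* *Normal form. For each $\Sigma^1_1$ formula $A(n)$ there is a sequence of trees $S_n$ such that $A(n)$ holds iff $S_n$ has a path.*

  Skolemize the arithmetical part, using least witnesses. Code the Skolem functions and the quantified set by one function $f$. Then $A(n)$ becomes $\exists f\,\forall x\,\delta(n,x,f)$, where evaluating $\delta$ consults finitely many values of $f$. Let $S_n$ consist of the sequences $\sigma$ that do not already refute $\delta(n,x,\cdot)$ for any $x<|\sigma|$.

* *Kleene–Brouwer order. A tree without a path has a well-ordering in which each node lies above its proper extensions.*

  Put $\sigma<\tau$ if $\sigma$ properly extends $\tau$ or is smaller at the first place where they differ. This is a linear order. Given a nonempty set $Y$ of nodes, walk from the root, always moving to the leftmost child that is an initial segment of a member of $Y$. There is no path, so the walk stops, and its last node is the least element of $Y$.

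## 3. Proof of (A)

We reason in $\mathrm{ECA}_0+\mathrm{Cons}(T)$.

**Lemma 1.** *Arithmetical comprehension holds.*

*Proof.* Given $\Delta^0_0$ comprehension, it suffices to show that every set $X$ has a projection $\{n:\exists m\ \langle n,m\rangle\in X\}$. Take an IPC $P$ for $X$ along the two-element order $0<1$, with $\bot\notin P_1$. By (2), $P_0$ consists of the theorems of $T|X$. By $\Delta^0_0$ comprehension, form
$$
E=\bigl\{n:\ \ulcorner\exists y\,\mathfrak O(\langle\bar n,y\rangle)\urcorner\in P_0\bigr\}.
$$
If $\langle n,m\rangle\in X$ for some $m$, then $n\in E$. If there is no such $m$, then every $\neg\mathfrak O(\langle\bar n,\bar m\rangle)$ lies in $P_0$, so $n\in E$ would give $\bot\in P_1$ by (2). Hence $E$ is the projection. ∎

All of §2 is now available. For a set $R$, write $uRv$ for $\langle u,v\rangle\in R$. Call a set $Y$ *$R$-serial* if $\forall u\in Y\ \exists v\in Y\ uRv$. Our fixed formula says that $x$ belongs to no set that is serial for the oracle:
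$$
\mathrm{Wf}(x)\ :\equiv\ \forall Z\,\Bigl(\bigl(\forall u\in Z\ \exists v\in Z\ \mathfrak O(\langle u,v\rangle)\bigr)\to x\notin Z\Bigr).
$$
A serial set containing $x$ also contains a successor of $x$. So pure logic proves
$$
\forall y\,\bigl(\mathfrak O(\langle x,y\rangle)\to\mathrm{Wf}(y)\bigr)\ \to\ \mathrm{Wf}(x).
\tag{4}
$$

In the next two lemmas, $L$ is a well-order and $\Lambda=L\times\mathbb N$ is ordered lexicographically. This is again a well-order: minimize the first coordinate, then the second. It has no greatest element. Let $P$ be an IPC for $R$ along $\Lambda$.

**Lemma 2 (ranks give proofs).** *Let $C$ be a set and $\rho:C\to L$ a function. Suppose that $a\in C$ and $aRb$ imply $b\in C$ and $\rho(b)<_L\rho(a)$. Then $\mathrm{Wf}(\bar a)\in P_{(\rho(a),1)}$ for every $a\in C$.*

*Proof.* Take a counterexample $a$ with $\rho(a)$ least, and let $\psi(y)$ be $\mathfrak O(\langle\bar a,y\rangle)\to\mathrm{Wf}(y)$. Then $\psi(\bar b)\in P_{(\rho(a),0)}$ for every $b$. Indeed, if $aRb$, this follows by weakening from $\mathrm{Wf}(\bar b)\in P_{(\rho(b),1)}$, and otherwise $\vdash_R\psi(\bar b)$. Now (2) and (4) give $\mathrm{Wf}(\bar a)\in P_{(\rho(a),1)}$, a contradiction. ∎

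**Lemma 3 (proofs are correct).** *If $\mathrm{Wf}(\bar a)\in P_\lambda$ for some $\lambda\in\Lambda$, then $a$ belongs to no $R$-serial set.*

*Proof.* Suppose that $a\in Y$ and $Y$ is $R$-serial. Let $X$ be the set with columns $X_0=R$ and $X_1=Y$. Choose $\mu>_\Lambda\lambda$ and an IPC $P'$ for $X$ along $\Lambda$ with $\bot\notin P'_\mu$.

Let $\varphi^*$ result from $\varphi$ by replacing each $\mathfrak O(t)$ with $\mathfrak O(\langle0,t\rangle)$. This translation commutes with connectives, quantifiers and substitution. It fixes the axioms of $T$, and by §2 it sends the oracle axioms of $T|R$ to theorems of $T|X$. So $\vdash_R\varphi$ implies $\vdash_X\varphi^*$. Hence $\{\langle\xi,\varphi\rangle:\varphi^*\in P'_\xi\}$ is $R$-closed, and minimality gives
$$\mathrm{Wf}(\bar a)^*\in P'_\lambda .$$

Now put
$$
\psi(u)\ :\equiv\ \mathrm{Wf}(\bar a)^*\ \wedge\
\Bigl(\mathfrak O(\langle1,u\rangle)\to\exists v\,\bigl(\mathfrak O(\langle1,v\rangle)\wedge\mathfrak O(\langle0,\langle u,v\rangle\rangle)\bigr)\Bigr).
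$$
For every $n$, the theory $T|X$ proves the second conjunct of $\psi(\bar n)$. If $n\notin Y$ it refutes the antecedent, and if $n\in Y$ seriality supplies a numeral for $v$. By weakening, every $\psi(\bar n)$ lies in $P'_\lambda$.

But $\vdash_X\forall u\,\psi(u)\to\bot$. Indeed, the set $Z=\{x:\mathfrak O(\langle1,x\rangle)\}$ provably contains $\bar a$, so the second conjunct makes it a counterexample to the first. By (2), $\bot\in P'_\mu$, a contradiction. ∎

**Lemma 4 (separation).** *Let $A(n)$ and $B(n)$ be $\Sigma^1_1$ formulas that never hold together. There is a set $D$ containing every $n$ with $B(n)$ and no $n$ with $A(n)$.*

*Proof.* Take normal-form trees $S_n$ for $A$ and $S'_n$ for $B$. For $\sigma\in S_n$ and $\tau\in S'_n$ of the same length $k$, put
$$
[n,\sigma,\tau]=\bigl(n,\langle\sigma_0,\tau_0\rangle,\dots,\langle\sigma_{k-1},\tau_{k-1}\rangle\bigr).
$$
These sequences, together with $\varepsilon$, form a tree. A path through it would give an $n$ satisfying both $A$ and $B$. So its Kleene–Brouwer order $L$ is a well-order.

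Let $R$ relate $\langle n,\sigma\rangle$ to $\langle n,\sigma'\rangle$ exactly when $\sigma'\in S_n$ is a child of $\sigma$. By $\mathrm{Cons}(T)$ there is an IPC $P$ for $R$ along $\Lambda=L\times\mathbb N$. Put
$$
D=\bigl\{n:\ \exists\lambda\in\Lambda\ \ \mathrm{Wf}\bigl(\overline{\langle n,\varepsilon\rangle}\bigr)\in P_\lambda\bigr\}.
$$

If $A(n)$ holds, take a path $f$ through $S_n$. The set $\{\langle n,f{\restriction}k\rangle:k\in\mathbb N\}$ is $R$-serial and contains $\langle n,\varepsilon\rangle$. By Lemma 3, $n\notin D$.

If $B(n)$ holds, take a path $g$ through $S'_n$. On $C=\{\langle n,\sigma\rangle:\sigma\in S_n\}$ define
$$\rho(\langle n,\sigma\rangle)=[\,n,\sigma,g{\restriction}|\sigma|\,].$$
An $R$-step from a point of $C$ stays in $C$ and properly extends this sequence, so it lowers $\rho$ in $L$. By Lemma 2, $n\in D$. ∎

**End of the proof of (A).** Fix an arithmetical $\theta$ and an arbitrary well-order $\Lambda$. Let $H(\xi,Y)$ say that $\xi\in\Lambda$ and that $Y$ satisfies (1) at every point below $\xi$. If $H(\xi,Y)$ and $H(\xi,Y')$, then $Y_{<\xi}=Y'_{<\xi}$, since by (1) there is no least column below $\xi$ at which they differ. Hence the $\Sigma^1_1$ conditions
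$$
\begin{aligned}
A(\langle\xi,n\rangle)&\ :\equiv\ \exists Y\,\bigl(H(\xi,Y)\wedge\neg\theta(n,Y_{<\xi})\bigr),\\
B(\langle\xi,n\rangle)&\ :\equiv\ \exists Y\,\bigl(H(\xi,Y)\wedge\theta(n,Y_{<\xi})\bigr)
\end{aligned}
$$
never hold together. Take $D$ from Lemma 4.

Suppose that $D$ satisfies (1) below $\xi$, that is, $H(\xi,D)$. Then $D$ itself can serve as the witness $Y$. If $\theta(n,D_{<\xi})$ holds, we get $B(\langle\xi,n\rangle)$ and so $n\in D_\xi$. If it fails, we get $A(\langle\xi,n\rangle)$ and so $n\notin D_\xi$. Thus $D$ satisfies (1) at $\xi$. There is therefore no least failure, and $D$ satisfies (1) throughout $\Lambda$. ∎

## 4. Proof of (B)

Reason in $\mathrm{ATR}_0+\mathrm{Mod}(T)$. Let $\varphi(X,x)$ be $\forall Y\,\exists Z\,\theta(X,Y,Z,x)$ with $\theta$ arithmetical. Suppose that $\Lambda$ is a well-order, $\lambda\in\Lambda$, and $[\lambda|X]^\Lambda_T\,\varphi(\mathfrak O,\bar n)$. Since (2) is an arithmetical recursion, there is an IPC $P$ for $X$ along $\Lambda$. Thus $\varphi(\mathfrak O,\bar n)\in P_\lambda$.

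Given $Y$, take a full $\omega$-model $M$ of $T$ containing the set with columns $X$ and $Y$. Finitary logic is sound for $M$, by an induction on derivations that is arithmetical in the satisfaction class. In particular $M$ satisfies (Col), so it contains $X$ and $Y$.

Interpret $\mathfrak O$ as $X$, and let $\mathrm{Th}$ be the set of formulas true in $M$ under all assignments. It contains the theorems of $T|X$ and is closed under modus ponens. It also contains $\forall x\,\psi(x)$ whenever it contains every $\psi(\bar m)$. So $\Lambda\times\mathrm{Th}$ is $X$-closed, and minimality gives $M\models\varphi(X,n)$.

Hence $M\models\theta(X,Y,Z,n)$ for some $Z$ in $M$. Applying Tarski's clauses to the fixed arithmetical formula $\theta$ shows that $\theta(X,Y,Z,n)$ holds. As $Y$ was arbitrary, $\varphi(X,n)$ holds. ∎

Finally, we recover the concrete cases stated in [1].

**Corollary.** *The equivalences (3) hold whenever $\mathrm{ECA}_0\subseteq U\subseteq\mathrm{ATR}_0$ and $T$ is one of $\mathrm{ECA}_0$, $\mathrm{RCA}_0^*$, $\mathrm{RCA}_0$, $\mathrm{ACA}_0$ or $\mathrm{ACA}$ (that is, $\mathrm{ACA}_0$ with full induction).*

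*Proof.* These are provably subtheories of $\mathrm{ACA}$, so it suffices to prove $\mathrm{Mod}(\mathrm{ACA})$ in $\mathrm{ATR}_0$. We use the standard construction (cf. [6, Theorem VIII.1.13]). Recursion on the number of logical symbols gives a satisfaction class for any coded sequence of sets. Apply this to $X$ alone, and list the sets arithmetically definable from $X$ as a sequence $M$. Apply it again to make $M$ full. Then $M$ satisfies arithmetical comprehension, because set parameters can be replaced by their definitions. It satisfies every induction axiom, because each $\{n:M\models\psi(\bar n)\}$ is a set. ∎
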